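# A short proof of the limit theorem for greedy online matching in the configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noiry, Sentenac and Perchet determined the size of the greedy online matching in the bipartite configuration model. Their proof uses an infinite system of differential equations and two transport equations. We give a short proof whose only probabilistic estimates concern sums of independent random variables. If one reveals only the edges that the algorithm inspects, an offline vertex is matched exactly when it has been touched, and the process is governed by one scalar. The proof also improves the error from $N^{-1/20}$ to $N^{-1/2}\log^{3/2}N$, and gives the limit for all degree distributions with finite mean.

## 1. Introduction

### The model

Let $\pi_U,\pi_V$ be distributions on $\{0,1,2,\dots\}$ with means $\mu_U,\mu_V\in(0,\infty)$ and generating functions $\phi_U,\phi_V$. Put
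$$\tau=\mu_UN/\mu_V,\qquad T=\lfloor\tau\rfloor\ge1,\qquad n=\max(N,T).$$
There are $N$ offline vertices with degrees $d_1,\dots,d_N\sim\pi_U$ and $T$ online vertices with degrees $D_1,\dots,D_T\sim\pi_V$, all independent. The side with fewer half-edges receives a dummy vertex that makes up the difference. The half-edges of the two sides are paired uniformly at random, and the dummy is deleted with its edges.

The online vertices arrive in the order $1,\dots,T$. GREEDY scans the edges of each arrival in uniformly random order and takes the first one that leads to an unmatched vertex, if there is one. Let $m_t$ be the size of the matching after $t$ arrivals.

For $g,x\in[0,1]$ define
$$f(g)=1-\phi_U(1-g),\qquad p(g)=\frac{\phi_U'(1-g)}{\mu_U},\qquad a(x)=1-\phi_V(1-x).$$
Let $G:[0,1]\to[0,1]$ solve
$$G'=\frac{a(p(G))}{\mu_V\,p(G)},\qquad G(0)=0,\tag{1}$$
where $a(x)/x$ is extended continuously to $x=0$. This is the equation in [1, Theorem 1]. The quantity to be bounded is
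$$\Delta=\sup_{0\le s\le1}\big|m_{\lfloor sT\rfloor}-Nf(G(s))\big|.$$

### What was known

**Theorem A** (Noiry, Sentenac and Perchet [1, Theorem 1]). *Suppose that $\pi_U,\pi_V$ are sub-Gaussian with variance proxies $\sigma_U^2,\sigma_V^2$. Then $\Delta/N\to0$ in probability. Moreover, with $c=1/20$,*
$$\mathbf P(\Delta/N>\kappa N^{-c})\le\zeta N\exp(-\xi N^{c/2}),$$
*where $\kappa,\zeta,\xi>0$ depend only on $\mu_U,\mu_V,\sigma_U,\sigma_V$.*

The statement in [1] calls these parameters the "(first two) moments"; see Section 4.

To my knowledge, the proof in [1] is the only previous one. It tracks, for every $i$, the numbers of matched and of unmatched vertices with $i$ unpaired half-edges. It estimates their drifts and applies an extension of Wormald's theorem [2] to a growing number of equations. It then converts the limiting system into two transport equations and solves them by characteristics to reach (1).

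The Erdős–Rényi case is due to Mastin and Jaillet [3]. When arrivals choose their neighbours independently and uniformly, $m_t$ is itself a Markov chain and a scalar equation appears directly (see also [4, §2.4]). This Markov property fails for general offline degrees. Diallo Aoudi, Moyal and Robin treat a wider class of algorithms through measure-valued processes of residual degrees. They propose a fluid approximation for bipartite graphs in [5]. In [6] they prove a limit theorem for greedy matching on non-bipartite graphs, assuming a moment of order greater than $3.5$.

### What is new

The main contribution is a short, self-contained proof. It needs no residual degree distributions, partial differential equations, martingales, Gronwall inequality or fluid limit theorem. It also gives a stronger statement.

**Theorem 1.** *Equation (1) has a unique solution, and the following hold.*

**(a)** *With no assumption beyond finite means, $\Delta/N\to0$ in probability.*

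**(b)** *Suppose that $\mathbf Ee^{d_1/K}\le2$ and $\mathbf Ee^{D_1/K}\le2$ for some $K\ge2$. Then, for $1/n\le\varepsilon\le1$,*
$$\mathbf P\Big(\Delta>11\,n\,\varepsilon\log\frac e\varepsilon\Big)\le\frac{24(2+\mu_U)}{\varepsilon}\exp\Big(-\frac{\varepsilon^2n}{16K^2}\Big).$$

*Theorem 1 implies Theorem A.* A sub-Gaussian variable $X$ with mean $\mu$ and proxy $\sigma^2$ satisfies $\mathbf Ee^{X/K}\le\exp(\mu/K+\sigma^2/(2K^2))$. So (b) applies with $K=2\max(1,\mu_U+\sigma_U,\mu_V+\sigma_V)$. Take $\varepsilon=N^{-1/10}$ and use $\varepsilon\log(e/\varepsilon)\le2\sqrt\varepsilon$. This gives
$$\mathbf P(\Delta/N>\kappa N^{-1/20})\le\zeta N^{1/10}\exp(-\xi N^{4/5})$$
with $\kappa=22\max(1,\mu_U/\mu_V)$, $\zeta=24(2+\mu_U)$ and $\xi=1/(16K^2)$. ∎

Taking instead $\varepsilon=8K\sqrt{(\log n)/n}$ gives $\Delta/N=O(N^{-1/2}\log^{3/2}N)$ with probability $1-O(N^{-3})$. Part (b) covers Poisson degrees, which are not sub-Gaussian. Part (a) covers power laws of infinite variance, whereas a footnote in [1] asks for a moment of order greater than $2$.

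### Sources of the ideas

Building the graph together with the matching is already done in [1]. There, all edges of an arrival are revealed at once, so unmatched vertices lose half-edges and their residual degrees must be tracked. We stop at the first useful edge. This is the principle of deferred decisions, as in the coupon-collector analysis of stable marriage [7]. Replacing the differential equation method by independent labels on half-edges is a device of Janson and Luczak [8]; see [9] for a related analysis of greedy independent sets. Step 4 below is a discrete form of the usual comparison argument for scalar differential equations.

## 2. Proof of Theorem 1

Fix $\varepsilon\in[1/n,1]$ and put $r=\varepsilon n$.

The function $p:[0,1]\to[0,1]$ is continuous and nonincreasing, with $f'=\mu_Up$ and $f(0)=0$. Extend $a$ to $\mathbb R$ by the constants $a(0)=0$ on the left and $a(1)$ on the right. Then $a$ is nondecreasing, $\mu_V$-Lipschitz and takes values in $[0,1]$.

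### Step 0. The limit curve

The function
$$a(x)/x=\sum_{j\ge0}\mathbf P(D_1>j)(1-x)^j$$
is continuous on $[0,1]$ with values in $(0,\mu_V]$. So (1) reads $G'=v(G)$ for a continuous $v:[0,1]\to(0,1]$. It is therefore equivalent to $\int_0^{G(s)}dg/v(g)=s$. Since $\int_0^1dg/v(g)\ge1$, there is a unique solution on $[0,1]$, and it is increasing.

For $0\le t\le\tau$ put
$$G_t=G(t/\tau),\qquad p_t=p(G_t),\qquad y_t=Nf(G_t).$$
The chain rule gives $dy_t/dt=a(p_t)$, which is nonincreasing and lies in $[0,1]$. Thus $y$ is 1-Lipschitz, $y_0=0$, and
$$a(p_t)\le y_t-y_{t-1}\le a(p_{t-1}).\tag{2}$$

### Step 1. Reveal only what GREEDY inspects

First sample the degrees and a uniform scanning order for the half-edges of each online vertex. The *pool* is the set of offline half-edges not yet paired, including those of the dummy. A half-edge in the pool is *free* if it belongs to an unmatched non-dummy vertex.

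Arrival $t$ pairs its half-edges one at a time with uniform draws from the pool. We call these draws *probes*. At the first free half-edge it is matched and **stops, leaving its remaining half-edges unpaired**. If it finds no free half-edge, it stays unmatched. After the last arrival, all leftover online half-edges are paired by further uniform draws.

Every draw is uniform in the pool, whichever online half-edge makes it. Hence the final pairing is uniform, and the offline half-edges are drawn in uniformly random order. The matching produced is the one GREEDY builds on the final graph.

We describe this process in two ways.

**Labels.** Take as many independent uniform points of $(0,1)$ as there are offline half-edges. Give the $i$-th smallest point, as a label, to the $i$-th half-edge drawn. Since the order of the draws is uniform, the labels of the half-edges are independent and uniform given the degrees.

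The *clock* is the label of the last half-edge drawn, initially $0$. Let $g_t$ be the clock after arrival $t$, with $g_0=0$. Let $J_u(g)$ be the number of labels at $u$ that are at most $g$, and put
$$A(g)=\sum_{u=1}^N\mathbf 1\{J_u(g)\ge1\},\qquad B(g)=\sum_{u=1}^Nd_u\mathbf 1\{J_u(g)=0\},\qquad C(g)=\sum_{u=1}^N\big(d_u-J_u(g)\big).$$

The key observation is that *a non-dummy offline vertex is matched if and only if it has been probed*. So when the clock reads $g$ during the arrivals, the matching has size $A(g)$, there are $B(g)$ free half-edges, and the pool contains $C(g)$ non-dummy half-edges. In particular, $m_t=A(g_t)$.

Given $d_u$, the variable $J_u(g)$ is $\mathrm{Bin}(d_u,g)$. Therefore
$$\mathbf EA(g)=Nf(g),\qquad \mathbf EC(g)=N\mu_U(1-g),\qquad \mathbf EB(g)=p(g)\,\mathbf EC(g),\tag{3}$$
where the last identity is $\mathbf E[d_1(1-g)^{d_1}]=(1-g)\phi_U'(1-g)$.

**Coins.** Let $W_{t,j}$ be independent uniform variables on $(0,1)$, independent of the degrees and scanning orders. We use them to make the probes. For the $j$-th probe of arrival $t$, list the pool with the free half-edges first and take entry number $\lceil RW_{t,j}\rceil$, where $R$ is the size of the pool. If the clock reads $g$ just before this probe, then
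$$\text{the probe finds a free half-edge}\iff W_{t,j}\le B(g)/R.\tag{4}$$

Put $Z_t=\min_{j\le D_t}W_{t,j}$, with $\min\emptyset=\infty$. The $Z_t$ are independent, and $\mathbf P(Z_t\le x)=a(x)$ for all real $x$.

The labels and the coins depend on each other. This does no harm, because we combine them only through a union bound.

### Step 2. Six sums of independent variables

For integers $1\le t<T$ put $\eta_t=5r/(\mu_V(T-t))$. For integers $0\le k<T$ define
$$Q(k)=\sum_{t=k+1}^TD_t,\qquad S^+(k)=\sum_{t=1}^k\mathbf 1\{Z_t\le p_{t-1}+\eta_t\},\qquad S^-(k)=\sum_{t=1}^k\mathbf 1\{Z_t\le p_t-\eta_t\},$$
and interpolate linearly between integers. Let $\mathcal E$ be the event that each of $A,B,C,Q,S^+,S^-$ is within $r$ of its mean on its whole domain.

**Lemma.** *For fixed $\varepsilon$, $\mathbf P(\mathcal E)\to1$ as $N\to\infty$. Under the hypothesis of (b), $\mathbf P(\mathcal E^c)$ is at most the right-hand side in (b).*

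*Proof.* Each of the six functions is monotone and has a continuous mean with values in $[0,(1+\mu_U)n]$. For each, choose a grid of at most $2(2+\mu_U)/\varepsilon$ points, including the endpoints, such that the mean changes by at most $r/2$ between neighbouring points. By monotonicity, $\mathcal E$ holds if the deviation is at most $r/2$ at every grid point. There are at most $12(2+\mu_U)/\varepsilon$ grid points in all.

The value at a grid point is a sum $X$ of at most $n$ independent terms $X_i$. Each satisfies $0\le X_i\le Y_i$, where $Y_i$ is a degree or the constant $1$. Truncating the terms at $h=n^{1/4}$ gives
$$\mathbf E|X-\mathbf EX|\le h\sqrt n+2n\max_i\mathbf E(Y_i-h)_+=o(n).$$
The first claim follows from Markov's inequality.

Under the hypothesis of (b), $\mathbf Ee^{X_i/K}\le2$. For $|\lambda|\le1/K$, expanding the exponential gives
$$\mathbf Ee^{\lambda X_i}\le1+\lambda\mathbf EX_i+\lambda^2K^2\le\exp(\lambda\mathbf EX_i+\lambda^2K^2).$$
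Chernoff's bound with $\lambda=\pm\varepsilon/(4K^2)$ yields $\mathbf P(|X-\mathbf EX|>r/2)\le2\exp(-\varepsilon^2n/(16K^2))$. Sum over the grid points. ∎

The rest of the proof is deterministic. We show that
$$\Delta\le11\,r\log(e/\varepsilon)\quad\text{on }\mathcal E.\tag{5}$$
With the lemma, this proves (b). It also proves (a), because $n/N$ is bounded and $\varepsilon$ can be taken arbitrarily small. From now on, assume $\mathcal E$.

### Step 3. The free fraction of the pool is close to $p(g)$

Consider a probe of arrival $t<T$, made at clock $g$ from a pool of size $R$. We claim that
$$\delta:=|B(g)/R-p(g)|\le\eta_t.\tag{6}$$

The offline dummy has degree $(Q(0)-C(0))_+\le2r$, because $\mathbf EQ(0)=\mu_VT\le\mu_UN=\mathbf EC(0)$. Hence $|R-\mathbf EC(g)|\le3r$. By (3), it follows that $\delta R=|B(g)-p(g)R|\le4r$.

The pool still contains a partner for every half-edge of every later arrival, so $R\ge Q(t)\ge\mu_V(T-t)-r$. Since $\delta\le1$,
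$$\delta\,\mu_V(T-t)\le\delta R+\delta r\le5r.$$
This proves (6).

The errors $\eta_t$ have a small total effect. By (2) and telescoping, both $\sum_{t=1}^ka(p_t)$ and $\sum_{t=1}^ka(p_{t-1})$ are within $1$ of $y_k$. Shifting the argument of the $t$-th term by $\pm\eta_t$ changes either sum by at most
$$\sum_{t=1}^{T-1}\min(1,\mu_V\eta_t)\le\int_0^n\min\Big(1,\frac{5r}x\Big)dx\le r+5r\log\frac1\varepsilon.$$
The shifted sums are the means of $S^-(k)$ and $S^+(k)$. Therefore
$$|S^\pm(k)-y_k|\le\Lambda:=1+2r+5r\log(1/\varepsilon)\qquad(k=0,\dots,T-1).\tag{7}$$

### Step 4. Look at the last crossing

The process slows down when its clock is ahead of $G_t$ and speeds up when it is behind. To make this precise, note that every probe of arrival $t<T$ is made at a clock value in $[g_{t-1},g_t]$, and recall that $p$ is nonincreasing. Then (4) and (6) give two implications.

- **Ahead.** If $g_{t-1}\ge G_{t-1}$, then $m_t-m_{t-1}\le\mathbf 1\{Z_t\le p_{t-1}+\eta_t\}$. Indeed, a successful probe has a coin at most $p_{t-1}+\eta_t$.
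- **Behind.** If $g_t\le G_t$, then $m_t-m_{t-1}\ge\mathbf 1\{Z_t\le p_t-\eta_t\}$. Indeed, an unmatched arrival has used all its $D_t$ coins, and each of them exceeded $p_t-\eta_t$.

Fix an integer $0\le k<T$. Let $j\le k$ be the last index with $g_j\le G_j$. It exists because $g_0=G_0=0$. Then
$$m_j=A(g_j)\le A(G_j)\le y_j+r.$$
Arrival $j+1$ adds at most one edge, and "Ahead" applies to arrivals $j+2,\dots,k$. By (7),
$$m_k\le m_j+1+S^+(k)-S^+(j)\le y_k+r+1+2\Lambda.$$

Now let $j\le k$ be the last index with $g_j\ge G_j$. Then $m_j\ge A(G_j)\ge y_j-r$, and "Behind" applies to arrivals $j+1,\dots,k$. By (7),
$$m_k\ge m_j+S^-(k)-S^-(j)\ge y_k-r-2\Lambda.$$

Finally, given $s\in[0,1]$, take $k=\min(\lfloor sT\rfloor,T-1)$. Then $|m_{\lfloor sT\rfloor}-m_k|\le1$, and $|Nf(G(s))-y_k|\le|s\tau-k|\le2$. Since $r\ge1$,
$$\Delta\le r+4+2\Lambda=6+5r+10r\log(1/\varepsilon)\le11\,r\log(e/\varepsilon).$$
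This is (5), and Theorem 1 is proved. ∎

## 3. Capacities

Theorems 2 and 3 of [1] allow offline vertex $u$ to be matched up to $\omega_u\ge1$ times, for given capacities $\omega_u$. They are proved there by solving a further hierarchy of transport equations. Here only the definitions change.

Call a half-edge in the pool free if its vertex is not the dummy and has spare capacity. Exactly the first $\omega_u$ probes of $u$ succeed. So we set
$$A(g)=\sum_u\min(J_u(g),\omega_u),\qquad B(g)=\sum_u\big(d_u-J_u(g)\big)\mathbf 1\{J_u(g)<\omega_u\}.$$
These functions are still monotone, and their terms are independent and lie in $[0,d_u]$.

Let $\omega$ have the empirical distribution of the capacities, and let $d\sim\pi_U$ be independent of $\omega$. Define
$$f(g)=\mathbf E\min(\mathrm{Bin}(d,g),\omega),\qquad p(g)=\mu_U^{-1}\,\mathbf E\big[d\,\mathbf 1\{\mathrm{Bin}(d-1,g)<\omega\}\big],$$
where $d=0$ contributes zero. Then $f(0)=0$, and $p:[0,1]\to[0,1]$ is continuous and nonincreasing.

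For an integer $\ell\ge1$, let $X\sim\mathrm{Bin}(\ell,g)$ and $X'\sim\mathrm{Bin}(\ell-1,g)$. Every function $\psi$ satisfies
$$\partial_g\,\mathbf E\psi(X)=\ell\,\mathbf E[\psi(X'+1)-\psi(X')],\qquad \mathbf E[(\ell-X)\psi(X)]=\ell(1-g)\,\mathbf E\psi(X').$$
These identities give $f'=\mu_Up$ and (3). Section 2 used no other property of $A,B,f,p$. Hence **Theorem 1 holds with arbitrary capacities and the same constants**, for these $f$ and $p$.

For $0<g\le1$, expanding the binomial probabilities gives
$$\mu_Up(g)=\sum_{k\ge0}\mathbf P(\omega>k)\frac{g^k}{k!}\phi_U^{(k+1)}(1-g),\qquad f(g)=\mathbf E\omega-\sum_{k\ge0}\mathbf E(\omega-k)_+\frac{g^k}{k!}\phi_U^{(k)}(1-g).$$
These are the formulas of [1, Theorems 2 and 3], where the matching size is normalised by $N\,\mathbf E\omega$.

## 4. Two remarks on sharpness

In both remarks all capacities and all online degrees equal $1$, so that $G(s)=s$.

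**The exponent $1/2$ is optimal.** Let $\pi_U$ be uniform on $\{0,1\}$ and let $N$ be even. Then $m_T=\min(\sum_ud_u,N/2)$, while $Nf(G(1))=N/2$. By the central limit theorem, $\Delta\ge\sqrt N$ with probability bounded away from zero as $N\to\infty$.

**Exponential probability bounds need a tail parameter.** Let $\mu_U=1$, so that $T=N$, and let $b$ be a large fixed integer. Given $d_1\ge bN$, each offline half-edge is paired with a non-dummy with probability at most $1/b$. The conditional mean of $m_T$ is then at most $1+N/b$, whereas $Nf(G(1))=N(1-\pi_U(0))$. By Markov's inequality, $\Delta$ is of order $N$ with probability at least $\frac12\mathbf P(d_1\ge bN)$.

This probability is only polynomially small for a power law. The same is true for the bounded distribution with masses $\frac1{h+1},\,1-\frac1h,\,\frac1{h(h+1)}$ at $0,\,1,\,h+1$, where $h=bN$, which has mean $1$ and variance $1$. So a finite moment cannot yield the exponential bound of Theorem A, and its constants cannot depend on the means and ordinary variances alone. The "(first two) moments" of [1] must be read as the means and variance proxies, as they are in the proof given there.

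## References

1. N. Noiry, F. Sentenac and V. Perchet, *Online matching in sparse random graphs: non-asymptotic performances of greedy algorithm*, Advances in Neural Information Processing Systems 34 (2021). arXiv:2107.00995.
2. N. C. Wormald, *Differential equations for random processes and random graphs*, Ann. Appl. Probab. 5 (1995), 1217–1235.
3. A. Mastin and P. Jaillet, *Greedy online bipartite matching on random graphs*, arXiv:1307.2536 (2013).
4. P. Dütting, M. Feldman and M. Molina, *Optimal online stochastic matching*, arXiv:2610.19866 (2026).
5. M. H. A. Diallo Aoudi, P. Moyal and V. Robin, *Markovian online matching algorithms on large bipartite random graphs*, arXiv:2105.04440 (2021).
6. M. H. A. Diallo Aoudi, P. Moyal and V. Robin, *Large graph limits of local matching algorithms on configuration model graphs*, arXiv:2410.18059 (2024).
7. D. E. Knuth, *Stable Marriage and Its Relation to Other Combinatorial Problems*, American Mathematical Society, 1997.
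8. S. Janson and M. J. Luczak, *A simple solution to the $k$-core problem*, Random Structures Algorithms 30 (2007), 50–62.
9. G. Brightwell, S. Janson and M. Luczak, *The greedy independent set in a random graph with given degrees*, Random Structures Algorithms 51 (2017). arXiv:1510.05560.
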